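\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\newtheorem{corx}[thrmx]{Corollary}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{The neighborly McMullen problem and random Lawrence configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(d,k)$ be the largest $n$ such that any $n$ points in general position in $\R^d$ are projectively equivalent to the vertices of a $k$-neighborly polytope. We show that for $\sqrt d\le k\le d/2$ the difference $2d-\nu(d,k)$ has order $\sqrt{kd}$, up to the square root of a logarithm. The previous lower bound for this difference was linear in $k$. The proof compares random Lawrence oriented matroids with last passage percolation, and it also gives the second order term in Radon's theorem with tolerance. The original case $k=1$ remains open, but we solve it within the class of Lawrence oriented matroids.
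\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical and neighborly problems}
A projective transformation is \emph{permissible} for a finite set $X\subset\R^d$ if it sends no point of $X$ to infinity. A polytope is \emph{$k$-neighborly} if every set of at most $k$ vertices is the vertex set of a proper face. For $1\le k\le d/2$, let $\nu(d,k)$ be the largest $n$ such that every set of $n$ points in general position in $\R^d$ is mapped by some permissible transformation onto the vertex set of a $k$-neighborly polytope.

McMullen asked for the value of $\nu(d,1)$. The known bounds are
\begin{equation}\label{eq classical}
2d+1\le \nu(d,1)\le \lfloor 5d/2\rfloor .
\end{equation}
The lower bound is due to Larman \cite{Lar72}, who conjectured that it is sharp. This is true for $d\le4$, by \cite{Lar72,FLS01}. The upper bound was obtained by Ram\'irez Alfons\'in \cite{RA01} from Lawrence oriented matroids.

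For $k\ge2$ the problem was studied by Garc\'ia-Col\'in and Larman \cite{GL15}. They proved a lower bound of about $(1+1/k)d$ and, again using Lawrence oriented matroids, the upper bound
\begin{equation}\label{eq GL}
\nu(d,k)\le 2d-k+1 .
\end{equation}
The question is thus how far below $2d$ the number $\nu(d,k)$ lies. To our knowledge, all earlier constructions give a difference which is at most linear in $k$.

\subsection{The main result}
We show that the difference is superlinear in $k$. For $k\ge\sqrt d$ it is almost as large as a counting argument allows. Logarithms are natural.

\begin{thrmx}\label{thrm main}
Let $2\le k\le d/2$. Then
\begin{equation*}
\frac1{300}\min\{k^{3/2},\sqrt{kd}\}-5\ \le\ 2d-\nu(d,k)\ \le\ 2\sqrt{kd\log(2ed/k)}+1 .
\end{equation*}
In particular, if $k=d^{\theta+o(1)}$ with $1/2\le\theta\le1$, then
$$\nu(d,k)=2d-d^{(1+\theta)/2+o(1)}.$$
\end{thrmx}

The new content is the left inequality. The right one is a first moment estimate for random signs. This method was used for partitions with tolerance by Sober\'on \cite{Sob18}.

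\begin{rmk}
Theorem \ref{thrm main} does not solve the problem for all parameters. A factor of order $\sqrt{\log(d/k)}$ separates the two bounds when $k\ge\sqrt d$, and the gap is larger for smaller $k$. We also do not improve \eqref{eq classical}. Section \ref{sec one} shows that no Lawrence oriented matroid can do so.
\end{rmk}

\subsection{Radon partitions with tolerance}
Let $N(D,t)$ be the least $n$ such that every set of $n$ points in general position in $\R^D$ has a partition $X_1\sqcup X_2$ with
$$\operatorname{conv}(X_1\setminus Y)\cap\operatorname{conv}(X_2\setminus Y)\neq\emptyset\quad\text{whenever }|Y|\le t .$$
For fixed $D$ one has $N(D,t)=2t+o(t)$, see \cite{GRR17,Sob18}. Our construction concerns the opposite regime, where the dimension exceeds the tolerance.

\begin{corx}\label{cor radon}
There are absolute constants $c,C>0$ such that, for $t\ge2$ and $\sqrt D\le t\le D$,
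\begin{equation*}
c\sqrt{tD}-C\ \le\ N(D,t)-2D\ \le\ C\sqrt{tD\log(2D/t)} .
\end{equation*}
\end{corx}

\subsection{About the proof}
We need vector configurations in which every choice of signs is within $k$ changes of a positively spanning one. In a Lawrence configuration, positive spanning is decided by a walk through a sign matrix. This is the top travel of \cite{RA01}, and we take the matrix at random.

For one fixed choice of signs, we construct walks using $0,1,\dots,k$ changes whose levels obey the recursion of the Sepp\"al\"ainen--Johansson model \cite{Sep98,Joh01}. The link between that model and coalescing walks with jumps appears in the work of Vet\H{o} and Vir\'ag \cite{VV23}. With $n$ vectors the changes gain about $\sqrt{kn}$ levels. By the disjoint paths argument familiar from first passage percolation \cite{Kes86}, this gain fails with probability only $e^{-ck^2}$. That is enough to treat all $2^n$ choices of signs together when $n$ is a small multiple of $k^2$. Larger dimensions are reached by a direct sum with an explicit configuration. No result from percolation theory is assumed below.

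\section{Preliminaries}

\subsection{Fragile configurations}
Let $V=(v_1,\dots,v_n)$ be a sequence of vectors in $\R^r$. It is \emph{in general position} if any $r$ of the vectors are independent. A sign vector $s\in\{\pm1\}^n$ is \emph{spanning} if the vectors $s_iv_i$ positively span $\R^r$. It is \emph{acyclic} if they lie in an open half-space.

Suppose that $V$ is in general position and $n\ge r$. By the theorems of Gordan and Carath\'eodory, every $s$ is either acyclic or spanning. The second case occurs exactly when some $r+1$ of the $s_iv_i$ have a linear dependence with positive coefficients. The number of acyclic sign vectors is
\begin{equation}\label{eq count}
2\sum_{i=0}^{r-1}\binom{n-1}{i},
\end{equation}
see \cite{Cov65}. We write $s^F$ for the result of changing the signs of $s$ on a set $F$.

\begin{defn}
The configuration $V$ is \emph{$k$-fragile} if for every $s$ there is a set $F$ with $|F|\le k$ such that $s^F$ is spanning. A triple $(n,r,k)$ is \emph{attainable} if there is a $k$-fragile configuration of $n$ vectors in $\R^r$.
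\end{defn}

Fragility is preserved by adding vectors, by rescaling vectors by non-zero real numbers, and by small perturbations. Hence every attainable triple is attained in general position.

\begin{lem}\label{lem sum}
A sum of attainable triples is attainable. For every $r\ge1$ the triple $(r+1,r,\lfloor (r+1)/2\rfloor)$ is attainable.
\end{lem}

\begin{proof}
For the first statement, place the configurations in complementary subspaces. For the second, take $r+1$ vectors which span $\R^r$ and have sum zero. Both constant sign vectors are spanning, and every $s$ is within $\lfloor (r+1)/2\rfloor$ changes of one of them.
\end{proof}

\begin{lem}\label{lem dictionary}
Let $p_1,\dots,p_n\in\R^d$ be in general position, where $n>d\ge k$, and put $v_i=(p_i,1)$. Some permissible transformation maps the $p_i$ onto the vertices of a $k$-neighborly polytope if and only if $(v_1,\dots,v_n)$ is not $k$-fragile. Consequently, if $(n,d+1,k)$ is attainable, then $\nu(d,k)<n$.
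\end{lem}

\begin{proof}
Up to a linear isomorphism and positive rescalings, a permissible transformation replaces the $v_i$ by $s_iv_i$ for an acyclic $s$. Every acyclic $s$ arises in this way. A set $F$ is then the vertex set of a face if and only if some linear form vanishes on $s_iv_i$ for $i\in F$ and is positive on the other vectors.

Suppose that such a form exists and $|F|\le k$. The vectors indexed by $F$ are independent, so a perturbation of the form shows that $s^F$ is acyclic. Thus a $k$-neighborly image rules out $k$-fragility.

Conversely, suppose that $s^F$ is acyclic whenever $|F|\le k$, and fix such an $F$. Consider the linear forms which are positive on $s_iv_i$ for all $i\notin F$. Their values on the vectors indexed by $F$ form a convex subset of $\R^F$ meeting every open orthant. This subset contains $0$, so $F$ is a face.

For the last statement, a $k$-fragile configuration with any number $n'\ge n$ of vectors can be put in general position and rescaled into an affine hyperplane.
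\end{proof}

\subsection{Lawrence configurations and levels}
Let $A=(a_{ij})_{i,j\ge1}$ be a matrix with entries $\pm1$. Given $n\ge r$, the associated \emph{Lawrence configuration} is
$$v_j=(a_{ij}T^{ij})_{1\le i\le r}\in\R^r,\qquad 1\le j\le n,$$
where $T$ is large. By the rearrangement inequality, the diagonal term dominates each maximal minor. So for $j_1<\dots<j_r$,
\begin{equation}\label{eq chirotope}
\operatorname{sign}\det(v_{j_1},\dots,v_{j_r})=a_{1j_1}\cdots a_{rj_r}.
\end{equation}
These configurations realize the Lawrence oriented matroids \cite{LW81}.

For $\ell\ge0$ and $t\ge1$ put
$$b(\ell,t)=a_{\ell+1,t}\,a_{\ell+1,t+1}.$$
Every array $b$ of signs comes from some $A$, so we shall specify $b$ directly.

We regard sign vectors as words and define their \emph{level} recursively. A word of length one has level $0$. If $(s_1,\dots,s_t)$ has level $\ell$, then $(s_1,\dots,s_{t+1})$ has level
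\begin{equation}\label{eq level}
\ell\quad\text{if }s_ts_{t+1}=b(\ell,t),\qquad\qquad \ell+1\quad\text{otherwise}.
\end{equation}
Exactly one of the two possible next letters raises the level. The words $s$ and $-s$ have the same level. The following criterion is from \cite{RA01}, and we include its short proof.

\begin{lem}\label{lem level}
A word $s$ of length $n$ is spanning for the Lawrence configuration in $\R^r$ if and only if its level is at least $r$.
\end{lem}

\begin{proof}
By Cramer's rule and \eqref{eq chirotope}, the signed vectors with indices $j_0<\dots<j_r$ have a positive dependence if and only if
\begin{equation}\label{eq circuit}
a_{i,j_{i-1}}s_{j_{i-1}}\neq a_{i,j_i}s_{j_i}\qquad(1\le i\le r).
\end{equation}
Rule \eqref{eq level} says that the level stays at $i-1$ exactly as long as $a_{i,t}s_t$ stays constant. If $s$ has level at least $r$, let $j_i$ be the length of its shortest prefix of level $i$. Then \eqref{eq circuit} holds.

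Conversely, assume \eqref{eq circuit}. We show by induction that the prefix of length $j_i$ has level at least $i$. If this held for $i-1$ but failed for $i$, the level would equal $i-1$ from $j_{i-1}$ to $j_i$. Then $a_{i,t}s_t$ would be constant on this interval, contradicting \eqref{eq circuit}.
\end{proof}

\section{Proof of the main result}

\subsection{The random case}
The gain in Theorem \ref{thrm main} comes from the following statement.

\begin{thrm}\label{thrm random}
Let $m\ge3$ and $B\ge45m$ be integers. Then the triple
$$\Big(Bm+1,\ \Big\lceil \frac{Bm}2+\frac{B\sqrt m}8\Big\rceil,\ 4B\Big)$$
is attained by a Lawrence configuration.
\end{thrm}

Put $n=Bm+1$ and $K=4B$. Throughout this subsection, the $b(\ell,t)$ are independent uniform signs.

\begin{lem}\label{lem coupling}
Fix $s\in\{\pm1\}^n$. After enlarging the probability space, there are independent uniform bits $\xi_j(t)\in\{0,1\}$, for $0\le j\le K$ and $1\le t<n$, with the following property. Define $y_j(1)=0$ and
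\begin{equation}\label{eq recursion}
\begin{aligned}
y_0(t+1)&=y_0(t)+\xi_0(t),\\
y_j(t+1)&=\max\{y_j(t)+\xi_j(t),\ y_{j-1}(t)+1\}\qquad(j\ge1).
\end{aligned}
\end{equation}
Then $y_0(t)\le\dots\le y_K(t)$, and $y_j(t)$ is the level of a word which differs from $(s_1,\dots,s_t)$ in at most $j$ places.
\end{lem}

\begin{proof}
We construct such words $w_j(t)$ by induction on $t$, starting from $w_j(1)=(s_1)$. Call $j$ \emph{free} at time $t$ if $j=0$ or $y_j(t)>y_{j-1}(t)$.
\begin{itemize}
\item If $j$ is free, obtain $w_j(t+1)$ by appending $s_{t+1}$ to $w_j(t)$. Let $\xi_j(t)$ be the resulting increase of the level.
\item If $j$ is not free, then $y_j(t)=y_{j-1}(t)$. Obtain $w_j(t+1)$ by appending to $w_{j-1}(t)$ the letter which raises its level. Let $\xi_j(t)$ be a fresh uniform bit.
\end{itemize}
In both cases the new word has at most $j$ changes, and its level is given by \eqref{eq recursion}. Each $y_j$ grows by at most one per step. Therefore
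$$y_{j-1}(t+1)\le y_{j-1}(t)+1\le y_j(t+1),$$
so the order is preserved.

It remains to check independence. Condition on all $b(\ell,\tau)$ with $\tau<t$ and on the fresh bits used before time $t$. These determine the words $w_j(t)$ and all earlier bits $\xi_j(\tau)$. For free $j$, the bit $\xi_j(t)$ is a bijective function of $b(y_j(t),t)$. Distinct free indices have distinct levels, so they use distinct entries of $b$. Hence $(\xi_0(t),\dots,\xi_K(t))$ is conditionally uniform, as required.
\end{proof}

\begin{lem}\label{lem tail}
For the recursion \eqref{eq recursion},
$$\mathbb P\Big(y_K(n)<\frac{Bm}2+\frac{B\sqrt m}8\Big)\le e^{-B^2/64}.$$
\end{lem}

\begin{proof}
For $0\le i<B$ put
$$X_{j,i}=\sum_{t=im+1}^{(i+1)m}\xi_j(t).$$
If $0\le j'-j\le3$, then
\begin{equation}\label{eq block}
y_{j'}\big((i+1)m+1\big)\ge y_j(im+1)+X_{j',i}.
\end{equation}
Indeed, use the second term of the maximum in \eqref{eq recursion} during the first $j'-j\le m$ steps. Each of these steps contributes $1\ge\xi_{j'}(t)$. Use the first term during the remaining steps.

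For $0\le i,p<B$ let
$$M_{p,i}=\max\{X_{2(i+p),i},\ X_{2(i+p)+1,i}\}.$$
All first indices here are less than $K$. For fixed $p$, the index attaining the maximum increases by $1$, $2$ or $3$ when $i$ increases by one. Iterating \eqref{eq block} gives $y_K(n)\ge\sum_iM_{p,i}$ for every $p$. Averaging over $p$, we get
\begin{equation}\label{eq average}
y_K(n)\ge Z/B,\qquad Z=\sum_{p,i}M_{p,i}.
\end{equation}

Let $X,X'$ be independent binomial variables with parameters $(m,1/2)$. Then $X-X'+m$ is binomial with parameters $(2m,1/2)$, so
$$\mathbb E|X-X'|=m\binom{2m}{m}4^{-m}\ge\frac{\sqrt m}2.$$
Since $2\max\{X,X'\}=X+X'+|X-X'|$, it follows that
$$\mathbb EZ\ge B^2\Big(\frac m2+\frac{\sqrt m}4\Big).$$

We now use the bounded differences inequality \cite{McD89}: if a function of $L$ independent variables changes by at most $1$ when one variable changes, then it is at least $u$ below its mean with probability at most $e^{-2u^2/L}$. The variables $M_{p,i}$ depend on pairwise disjoint sets of $2m$ bits. So the inequality applies to $Z$ with $L=2mB^2$. Taking $u=B^2\sqrt m/8$ gives the probability $e^{-B^2/64}$, and \eqref{eq average} completes the proof.
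\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm random}]
Let $r=\lceil Bm/2+B\sqrt m/8\rceil$, and note that $r\le Bm<n$. Call $s$ \emph{bad} if every word within $K$ changes of $s$ has level less than $r$. This event depends only on $b$. By Lemmas \ref{lem coupling} and \ref{lem tail}, its probability is at most $e^{-B^2/64}$.

There are $2^{Bm}$ words up to a global sign. Since $64\log2<45$ and $B\ge45m$, we have
$$2^{Bm}e^{-B^2/64}<1 .$$
So for some $b$ no word is bad. By Lemma \ref{lem level}, the corresponding configuration is $K$-fragile.
\end{proof}

\subsection{The general case}
Theorem \ref{thrm random} only reaches dimensions of order $k^2$. We fill the remaining dimensions with two vectors each, at a total cost of two changes. Up to the additive constant, the next lemma is the case $k=2$ of \eqref{eq GL}, so it is not new. We give a direct proof by reflection.

\begin{lem}\label{lem reflection}
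For every $r\ge1$, the triple $(2r+3,r,2)$ is attainable.
\end{lem}

\begin{proof}
Let $n=2r+3$. Define the \emph{height} of a word of length $t$ and level $\ell$ to be $2\ell-t+1$. The heights of the prefixes of a word form a walk from $0$ with steps $\pm1$. By Lemma \ref{lem level}, a word of length $n$ is spanning if its height is at least $-2$.

Put $b(\ell,t)=1$ if $2\ell-t+1\le0$, and $b(\ell,t)=-1$ otherwise. Let $s$ be a word which is not spanning. Its height is even, hence at most $-4$. Let $t_0$ be the last time at which its walk is at $0$, and let $h_i$ be its height at time $t_0+i$. Then $h_0=0$, $h_1=-1$, $h_2=-2$, and $h_i<0$ for all $i\ge1$.

Let $h'_i$ be the corresponding heights of a modified word. Call step $i$ \emph{toggled} if the product of the letters in positions $t_0+i-1$ and $t_0+i$ has been changed. Changing the letter in position $t_0+i$ toggles steps $i$ and $i+1$. At an untoggled step, $h'$ moves in the same direction as $h$ when $h'\le0$, and in the opposite direction when $h'\ge1$. At a toggled step these two rules are exchanged.

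Suppose that $h_i+h'_i\ge0$ for some $i\ge1$ and that no later step is toggled. Since $h$ stays negative, $h'$ stays positive and $h+h'$ stays constant. The modified word is then spanning. We distinguish three cases.
\begin{itemize}
\item Suppose $h_3=-1$. Change positions $t_0+1$ and $t_0+2$, which toggles steps $1$ and $3$. Then $(h'_1,h'_2,h'_3)=(1,2,3)$, and $h_3+h'_3=2$.
\item Suppose $h_3=-3$ and $h_4=-2$. Change positions $t_0+1$ and $t_0+3$. Then $(h'_1,\dots,h'_4)=(1,0,1,2)$, and $h_4+h'_4=0$.
\item Suppose $h_3=-3$ and $h_4=-4$. Change position $t_0+2$, so that $(h'_1,h'_2,h'_3)=(-1,0,1)$. From then on $h'=-2-h\ge1$ as long as $h\le-3$. If this lasts until the end, the modified word is spanning. Otherwise let $\tau>4$ be the first later index with $h_\tau=-2$. Then $h_{\tau-2}=-4$ and $h'_{\tau-2}=2$. Changing also position $t_0+\tau-1$ gives $h'_\tau=4$, and $h_\tau+h'_\tau=2$.
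\end{itemize}
In each case at most two changes suffice.
\end{proof}

\begin{prop}\label{prop attainable}
Let $2\le k\le d/2$. Then $(n,d+1,k)$ is attainable for some
$$n\le 2d+6-\tfrac1{300}\min\{k^{3/2},\sqrt{kd}\}.$$
\end{prop}

\begin{proof}
Put $\mu=\min\{k,d/k\}$, so that the minimum in the statement is $k\sqrt\mu$.

First assume $\mu\ge600$. Let $B=\lfloor (k-2)/4\rfloor$ and $m=\lfloor\mu/200\rfloor$. Then
$$m\ge3,\qquad m\ge\mu/300,\qquad B\ge0.24k\ge45m .$$
Theorem \ref{thrm random} gives an attainable triple $(Bm+1,r_1,4B)$ with
$$2r_1-Bm\ge\frac{B\sqrt m}4\ge\frac{k\sqrt\mu}{300},\qquad r_1\le Bm\le k\mu\le d .$$
Add to it the triple of Lemma \ref{lem reflection} with $r=d+1-r_1$. The number of changes is $4B+2\le k$, and the number of vectors is
$$Bm+1+2(d+1-r_1)+3=2d+6-(2r_1-Bm).$$
This is the required bound.

Now assume $\mu<600$, so that $k\sqrt\mu/300<k/12$. If $k=2$, Lemma \ref{lem reflection} gives $n=2d+5$, which suffices. If $k\ge3$, add the triple $(2k-4,2k-5,k-2)$ of Lemma \ref{lem sum} to the triple of Lemma \ref{lem reflection} with $r=d+6-2k$. This gives $n=2d-2k+11\le2d+6-k/12$.
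\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm main}]
The left inequality follows from Proposition \ref{prop attainable} and Lemma \ref{lem dictionary}.

For the right inequality, put
$$g=\big\lfloor2\sqrt{kd\log(2ed/k)}\big\rfloor+1,\qquad n=2d-g.$$
We show that $\nu(d,k)\ge n$. Since $\nu(d,k)\ge d+1$, we may assume $n>d+1$. Take any $n$ vectors in general position in $\R^{d+1}$. By \eqref{eq count} and Hoeffding's inequality, the proportion of spanning sign vectors is
$$\mathbb P\big(\mathrm{Bin}(n-1,1/2)\ge d+1\big)\le e^{-g^2/(4d)}.$$
There are at most $(2ed/k)^k$ sets $F$ with $|F|\le k$. By the choice of $g$, the product of these two bounds is less than $1$. So the configuration is not $k$-fragile, and Lemma \ref{lem dictionary} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor radon}]
Identify partitions with sign vectors. Call a sign vector \emph{separable} if it is the sign pattern of an affine function. A partition fails to have tolerance $t$ exactly when it is within $t$ changes of a separable one.

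For the lower bound, let $k=\max\{2,\lfloor t/2\rfloor\}\le t$ and
$$G=\tfrac1{300}\min\{k^{3/2},\sqrt{kD}\}.$$
Since $k\ge t/3$ and $t\ge\sqrt D$, we have $G\ge\sqrt{tD}/1800$. If $G<5$, then $D$ is bounded and it is enough to enlarge $C$. Otherwise put
$$d=D+\lfloor G\rfloor-4,\qquad n=2d+6-\lfloor G\rfloor=2D+\lfloor G\rfloor-2.$$
As $d\ge D\ge2k$, Proposition \ref{prop attainable} gives a $k$-fragile configuration of $n$ vectors in general position in $\R^{d+1}$.

Its space $E$ of linear dependences has dimension $n-d-1=D+1$. The coordinate functions on $E$ are $n$ vectors in general position in $E^*$. Every spanning sign vector is the sign pattern of an element of $E$. Rescale these $n$ vectors into an affine hyperplane of $E^*$, which multiplies all sign patterns by one fixed sign vector. We obtain $n$ points in general position in $\R^D$ for which every partition is within $k$ changes of a separable one. Hence $N(D,t)>n$.

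For the upper bound, take $n=2D+1+g$ points, where $g=\lceil C'\sqrt{tD\log(2D/t)}\rceil$. By \eqref{eq count}, the proportion of separable sign vectors is at most $e^{-g^2/(2n)}$. Since $t\log(2D/t)\le D$, we have $n\le(C'+4)D$. Therefore $(en/t)^te^{-g^2/(2n)}<1$ for a large absolute constant $C'$, and some partition has tolerance $t$.
\end{proof}

\section{Further remarks}

\subsection{The classical problem for Lawrence configurations}\label{sec one}
One may ask whether a random or better designed sign matrix could also improve the upper bound in \eqref{eq classical}. It cannot.

\begin{thrm}\label{thrm one}
Let $d\ge2$. No Lawrence configuration of at most $\lfloor5d/2\rfloor$ vectors in $\R^{d+1}$ is $1$-fragile.
\end{thrm}

The examples of \cite{RA01} are $1$-fragile Lawrence configurations of $\lfloor5d/2\rfloor+1$ vectors. So within this class, the answer to McMullen's problem is exactly $\lfloor5d/2\rfloor$.

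\begin{proof}
Fix the array $b$. The \emph{neighbors} of a word $s$ are the words $s^e$ obtained by changing one position $e$. We say that $s$ has \emph{type} $L$ if its level is at most $L$ and all its neighbors have level at most $L+1$.

To \emph{hold} $\ell$ means to extend a word of length $t$ by the letter with $s_ts_{t+1}=b(\ell,t)$. This keeps the level at most $\ell$ if it was at most $\ell$ before. The same is true for each neighbor $s^e$ with $e<t$.

We claim that a word of type $L$ and length $t$ has the following two properties.
\begin{enumerate}
\item It has an extension by three letters which, together with all its neighbors, has level at most $L+2$.
\item It has an extension by three letters of type $L+1$, or an extension by five letters of type $L+2$.
\end{enumerate}

For (1), hold $L$, $L+2$, $L+2$ in this order. After the first step, the neighbors with $e\le t$ have level at most $L+2$. After the second step, so does the neighbor with $e=t+1$. The later holds preserve these bounds. The word itself and the other two neighbors have level at most $L$ after the first step, so they end at level at most $L+2$.

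We turn to (2). If the extension just constructed has level at most $L+1$, it has type $L+1$ and we are done. Otherwise its last step raised the level to $L+2$, so its neighbor with $e=t+3$ has level $L+1$. There are now two cases.

Suppose that $b(L+2,t+4)\ne b(L+3,t+4)$. Hold $L+2$ twice more. The word and its neighbors with $e\le t+3$ end at level at most $L+2$. The neighbor with $e=t+4$ has level at most $L+3$ after the fourth step. Its last two letters have product $-b(L+2,t+4)=b(L+3,t+4)$, so this bound persists. The neighbor with $e=t+5$ also has level at most $L+3$. The word thus has type $L+2$.

Suppose instead that $b(L+2,t+4)=b(L+3,t+4)$. Return to the word of length $t$, and hold $L$, $L$, $L+3$, $L+3$, $L+3$. The level is at most $L$ after two steps, hence at most $L+2$ after four. The fifth step also holds $L+2$, so the final level is at most $L+2$. The neighbors with $e\le t+1$ have level at most $L+3$ after two steps, and so does the neighbor with $e=t+2$ after three. The later holds preserve these bounds. The remaining neighbors have level at most $L$ after two steps, so they end at level at most $L+3$. Again the word has type $L+2$, which proves the claim.

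Holding $0$ from a single letter gives a word of length $2$ and type $0$. Iterating (2), we obtain words of type $L$ and length at least $2+5L/2$, where $L$ grows by one or two each time. So we reach $L=d-1$ or $L=d-2$, and in the latter case we apply (1). Either way we get a word of length at least $\lfloor5d/2\rfloor$ which, with all its neighbors, has level at most $d$. Its prefixes have the same property, and Lemma \ref{lem level} gives the theorem.
\end{proof}

\subsection{Small values of $k$}
The threshold $k\approx\sqrt d$ comes only from the union bound in the proof of Theorem \ref{thrm random}. Lemmas \ref{lem coupling} and \ref{lem tail} hold for every $m\ge3$. In longer random configurations they still give a gain of order $\sqrt{kn}$ for most sign vectors when $k$ is large, but they do not give it for all of them. We do not know whether $2d-\nu(d,k)$ is unbounded for a fixed $k\ge2$.

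\end{document}
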